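\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Wavefront sets of $\fz$-finite distributions]{Wavefront sets of $\fz$-finite distributions: a short proof}
\author{Claude}
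\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein center $\fz$ of a reductive $p$-adic group $G$ acts on the distributions on $G$. Aizenbud, Gourevitch and Sayag showed that a distribution generating a finite-dimensional $\fz$-module has nilpotent wavefront set. Their proof rests on the theory of special balls.

We give a short direct proof. The only result it takes from representation theory is Bernstein's decomposition. The remaining ingredients are duality of lattices and a one-line matrix computation.

In an appendix we extend the theorem to local fields of positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F$ be a non-Archimedean local field, $\mathbf G$ a connected reductive $F$-group, $G:=\mathbf G(F)$, and $\fg$ the Lie algebra of $G$. Write $\cS(G)$ for the space of locally constant complex functions on $G$ with compact support, and $\cS^*(G)$ for its dual. The Bernstein center $\fz:=\End_{G\times G}(\cS(G))$ acts on $\cS^*(G)$ by duality, and a distribution $\xi$ is called \emph{$\fz$-finite} if the space $\fz\xi$ has finite dimension.

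\subsection{Main results}
Let $\cN\subset\fg^*$ be the nilpotent cone. Right translation identifies each cotangent space $T_x^*G$ with $\fg^*$, so the fiber $WF_x(\xi)$ of the wavefront set of $\xi$ (see \S\ref{subsec:WF}) is a subset of $\fg^*$. In \S\ref{sec:proof} we give a new proof of the following theorem of Aizenbud, Gourevitch and Sayag.

\begin{introthm}[{\cite[Theorem A]{AGS}}]\label{thm:main}
If $\operatorname{char}F=0$, then $WF_x(\xi)\subset\cN$ for every $\fz$-finite $\xi\in\cS^*(G)$ and every $x\in G$.
\end{introthm}

The characteristic matters in only one lemma of our proof. A second proof of that lemma gives the following extension, whose possibility was raised in \cite[\S1.1]{AGS}.

\begin{introthm}[see Appendix \ref{sec:charp}]\label{thm:charp}
Let $F$ have any characteristic. Let $\fp$ be the Lie algebra of a minimal parabolic $F$-subgroup of $\mathbf G$, and let $\fp^\perp\subset\fg^*$ be its annihilator. Then for every $\fz$-finite $\xi\in\cS^*(G)$ and every $x\in G$,
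\[
WF_x(\xi)\subset\Ad^*(G)\fp^\perp\subset\cN .
\]
\end{introthm}

The paper \cite{AGS} also contains a density theorem for $\fz$-finite distributions. It is independent of Theorem \ref{thm:main}, and we do not discuss it.

\subsection{Related results}
For the character of an irreducible representation and $x=1$, Theorem \ref{thm:main} follows from the local character expansion of Howe \cite{H74} and Harish-Chandra \cite{HC99}. Rader and Rallis \cite{RR} obtained a counterpart of this expansion for symmetric spaces. Theorem \ref{thm:main} assumes no invariance at all. It is applied to smoothness of relative characters in \cite{AGS}, and to multiplicity one theorems in \cite{Ge}.

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It has three parts.
\begin{enumerate}
\item The representation $\cS(G)*\xi*\cS(G)$ is shown to have finite length. This uses Bernstein's decomposition and the finiteness of Hecke algebras over their centers.
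\item The space $\fg^*$ is partitioned into special balls, which define a complete family of orthogonal idempotents in the Hecke algebra. Howe's lemma \cite[Lemma 12.2]{HC99} implies that almost all non-nilpotent balls annihilate a given finitely generated representation.
\item The resulting identities are moved from $G$ to $\fg$ by comparing the two convolutions through the Baker--Campbell--Hausdorff formula.
\end{enumerate}
Of the results just listed, our proof uses only Bernstein's decomposition.

We do keep two ideas from the earlier work. Our use of a central idempotent in \S\ref{subsec:PfVan} is a variant of the one in \cite[\S3.1]{AGS}. In \S\ref{subsec:PfSmall} we dualize the intersection of a lattice with a conjugate lattice. This device comes from Howe's work \cite{H74,H77} and also appears in \cite[Appendix A]{AGS}. In addition, our appendix uses the Cartan decomposition as Harish-Chandra does in his proof of the local constancy of characters \cite{HC81}; see \cite{AGKS} for an effective version of that proof.

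\subsection{Idea of the proof}
To exclude a covector $Y\notin\cN$ from $WF_1(\xi)$, we must show that $\xi$ kills certain test functions $f$ that oscillate rapidly in directions close to $Y$. We work with these functions directly.

By Bernstein's decomposition, there is a compact open subgroup $K$ such that $\xi$ kills every function whose averages over all conjugates of $K$ vanish. An average vanishes as soon as \emph{one} element of the group multiplies $f$ by a scalar other than $1$. In a chart given by matrix entries the phase of $f$ is linear, so right translation by an element $1+tX$, with $t$ the wavelength of $f$ and $X$ bounded, multiplies $f$ by $\psi(\langle Y,X\rangle)$. Here $\psi$ is an additive character of $F$. It remains to find such an element, with nontrivial multiplier, in each conjugate of $K$. By duality of lattices, this is possible because an invariant polynomial separates $Y$ from $0$.

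\subsection{Structure of the paper}
In \S\ref{sec:prel} we fix notation and state the standard facts that we use. In \S\ref{subsec:Ded} we deduce Theorem \ref{thm:main} from two lemmas, which are proved in \S\ref{subsec:PfVan} and \S\ref{subsec:PfSmall}. Appendix \ref{sec:charp} proves Theorem \ref{thm:charp} and is not needed for Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}\label{subsec:conv}
\begin{itemize}
\item $\cO$ is the ring of integers of $F$, and $\psi$ is a continuous additive character of $F$ with $\psi(1)\neq1$.

\item We fix a closed embedding $\mathbf G\subset\GL_n$, so that both $G$ and $\fg$ lie in $M:=\Mat_{n\times n}(F)$. We also fix a linear projection $\pr:M\to\fg$, not necessarily equivariant, and put
\[
\langle Y,X\rangle:=Y(\pr X)\qquad(Y\in\fg^*,\ X\in M).
\]

\item A \emph{lattice} in a finite-dimensional $F$-vector space is a compact open $\cO$-submodule. The dual of a lattice $L\subset\fg$ is $L^\perp:=\{Y\in\fg^*\mid\langle Y,L\rangle\subset\cO\}$. Duality is an inclusion-reversing bijection between lattices in $\fg$ and in $\fg^*$. Hence $(L_1\cap L_2)^\perp=L_1^\perp+L_2^\perp$.

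\item The nilpotent cone $\cN$ is the common zero set of the $G$-invariant polynomials on $\fg^*$ that vanish at $0$. In characteristic zero, the trace form identifies $\cN$ with the set of nilpotent matrices in $\fg$.

\item $\rho$ is the right regular representation on $\cS(G)$, that is, $(\rho(g)f)(u)=f(ug)$. For a compact open subgroup $K$, averaging $\rho$ over $K$ gives a projection $e_K$ onto the space $\cS(G)^K$ of $\rho(K)$-fixed vectors.
\end{itemize}

\subsection{Bernstein center}
We use Bernstein's decomposition in the following form.

\begin{theorem}[{\cite[\S\S2--3, in particular Corollaire 3.9]{BD}}]\label{thm:Ber}
Every neighborhood of $1$ in $G$ contains a compact open subgroup $K$ for which the category of smooth representations of $G$ is the product of two full subcategories: the representations generated by their $K$-fixed vectors, and the representations with no nonzero $K$-fixed vector.
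\end{theorem}

As in \cite{AGS}, we call such subgroups \emph{splitting}. For a splitting $K$, let $z_K$ be the projection of $(\rho,\cS(G))$ onto its component in the first subcategory. By functoriality $z_K$ also commutes with left translations, so $z_K\in\fz$. It is the identity on $\cS(G)^K$, and it is zero on every subrepresentation $V$ with $V^K=0$.

\subsection{Wavefront set}\label{subsec:WF}
The following notion is due to Heifetz \cite{Hef}. We use the same version of it as \cite[\S5.1]{AGS}.

\begin{definition}\label{def:WF}
Let $\eta$ be a distribution on an open subset of a finite-dimensional $F$-vector space $E$, and let $v$ be a point of this subset. A covector $Y\in E^*$ lies \emph{outside} $WF_v(\eta)$ if there are a non-negative test function $\phi$ with $\phi(v)\ne0$, a neighborhood $W$ of $Y$, and $\eps>0$ such that
\[
\eta\bigl(\phi\cdot\psi(t^{-1}Y'(\cdot))\bigr)=0\qquad\text{for all }Y'\in W\text{ and all }t\in F\text{ with }0<|t|<\eps .
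\]
\end{definition}

The choice of $\psi$ does not affect the wavefront set. Under analytic changes of coordinates it transforms as a subset of the cotangent bundle (\cite[Theorem 2.8]{Hef}, \cite[\S2.9]{CHLR}), and on a manifold it is defined using any chart. Near $1\in G$ we use the chart
\begin{equation}\label{eq:chart}
u\longmapsto\pr(u-1)\in\fg ,
\end{equation}
whose differential at $1$ is the identity of $\fg$.

\section{Oscillating test functions and the proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:Ded}
We need two lemmas. The first holds in any characteristic.

\begin{lemma}[see \S\ref{subsec:PfVan}]\label{lem:van}
For every $\fz$-finite $\xi\in\cS^*(G)$ there is a compact open subgroup $K<G$ with the following property. Let $f\in\cS(G)$, and suppose that each conjugate of $K$ contains an element $h$ such that $\rho(h)f=cf$ for some scalar $c\ne1$. Then $\xi(f)=0$.
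\end{lemma}

\begin{lemma}[see \S\ref{subsec:PfSmall}]\label{lem:small}
Assume $\operatorname{char}F=0$. Let $K<G$ be a compact open subgroup and let $Y\in\fg^*\setminus\cN$. Then there are a compact set $B\subset M$ and $\eps>0$ such that, whenever $t\in F$ and $0<|t|<\eps$, each conjugate of $K$ contains an element
\[
h=1+tX\qquad\text{with}\quad X\in B\quad\text{and}\quad\psi(\langle Y,X\rangle)\neq1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Translations commute with $\fz$, so it suffices to treat $x=1$. Let $Y\in\fg^*\setminus\cN$. Take $K$ from Lemma \ref{lem:van}, and then $B$ and $\eps$ from Lemma \ref{lem:small}.

Since $B$ is compact and $\psi$ is locally constant, there are a compact open subgroup $U$ in the domain of the chart \eqref{eq:chart} and a neighborhood $W$ of $Y$ such that
\begin{equation}\label{eq:const}
\psi(\langle Y',uX\rangle)=\psi(\langle Y,X\rangle)\qquad\text{for all }Y'\in W,\ u\in U,\ X\in B.
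\end{equation}
Decrease $\eps$ so that $G\cap(1+tB)\subset U$ for $|t|<\eps$. For $Y'\in W$ and $0<|t|<\eps$ consider the test function
\[
f(u):=1_U(u)\,\psi\bigl(t^{-1}\langle Y',u-1\rangle\bigr).
\]
By Definition \ref{def:WF}, applied in the chart \eqref{eq:chart}, we will have $Y\notin WF_1(\xi)$ once we know that $\xi(f)=0$ for all these $f$.

In a given conjugate of $K$ choose $h=1+tX$ as in Lemma \ref{lem:small}. Then $h\in U$ and $uh-1=(u-1)+t\,uX$. By \eqref{eq:const}, for $u\in U$ we get
\[
f(uh)=\psi(\langle Y',uX\rangle)\,f(u)=\psi(\langle Y,X\rangle)\,f(u).
\]
For $u\notin U$ both $f(uh)$ and $f(u)$ are zero. Thus $\rho(h)f=cf$ with $c=\psi(\langle Y,X\rangle)\ne1$, and Lemma \ref{lem:van} gives $\xi(f)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:van}}\label{subsec:PfVan}
Since $\fz\xi$ is finite-dimensional, there are $f_1,\dots,f_m\in\cS(G)$ such that only the zero element of $\fz\xi$ vanishes on all of them. By Theorem \ref{thm:Ber}, some splitting subgroup $K$ fixes every $f_i$. Then $z_Kf_i=f_i$, so $\xi-z_K\xi$ vanishes on every $f_i$. Hence $\xi=z_K\xi$.

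Let $f$ be as in the lemma and let $g\in G$. Choose $h\in g^{-1}Kg$ with $\rho(h)f=cf$ and $c\ne1$. Since $ghg^{-1}\in K$,
\[
e_K\rho(g)f=e_K\rho(ghg^{-1})\rho(g)f=e_K\rho(g)\rho(h)f=c\,e_K\rho(g)f .
\]
So $e_K\rho(g)f=0$ for all $g$, which means that the subrepresentation generated by $f$ has no nonzero $K$-fixed vector. Therefore $z_Kf=0$, and $\xi(f)=\xi(z_Kf)=0$.\qed

\subsection{Proof of Lemma \ref{lem:small}}\label{subsec:PfSmall}
Choose a $G$-invariant polynomial $I$ on $\fg^*$ with $I(0)=0$ and $I(Y)=1$. By continuity, for a large enough lattice $L\subset\fg$ we have $|I|<1$ on $L^\perp$ and $|I|=1$ on $Y+L^\perp$. By invariance, $|I|<1$ on $(gLg^{-1})^\perp=\Ad^*(g)L^\perp$ for every $g\in G$. So this set does not meet $Y+L^\perp$, that is,
\[
Y\notin L^\perp+(gLg^{-1})^\perp=(L\cap gLg^{-1})^\perp .
\]
Thus $\langle Y,L\cap gLg^{-1}\rangle$ is an $\cO$-submodule of $F$ that is not contained in $\cO$. It therefore contains $1$, and we can choose
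\[
Z_g\in L\cap gLg^{-1}\qquad\text{with}\quad\langle Y,Z_g\rangle=1 .
\]

Let $D\subset M$ be a lattice on which $\psi(\langle Y,\cdot\rangle)$ is trivial, and put $B:=L+D$. The exponential series converges near $0\in M$ and maps a neighborhood of $0$ in $\fg$ into $G$. Moreover, $\exp(tZ)=1+tZ+O(t^2)$ uniformly for $Z\in L$. So there is $\eps>0$ such that
\[
\exp(tZ)\in K\quad\text{and}\quad\exp(tZ)\in1+t(Z+D)\qquad\text{for all }Z\in L,\ 0<|t|<\eps .
\]
Neither $B$ nor $\eps$ depends on $g$. For $0<|t|<\eps$ and $g\in G$, put $h:=\exp(tZ_g)$. Since $g^{-1}Z_gg\in L$, we have
\[
h=g\exp(t\,g^{-1}Z_gg)\,g^{-1}\in gKg^{-1}.
\]
Since $Z_g\in L$, we have $h=1+tX$ with $X\in Z_g+D\subset B$. Finally, $\psi(\langle Y,X\rangle)=\psi(1)\neq1$.\qed

\medskip
This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
We used $\fz$-finiteness only to find a splitting subgroup $K$ with $z_K\xi=\xi$, so the conclusion holds for every distribution with this weaker property. We used the connectedness of $\mathbf G$ only to quote Theorem \ref{thm:Ber}.
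\end{remark}

\appendix
\section{Fields of arbitrary characteristic}\label{sec:charp}

In this appendix $F$ has any characteristic. We replace the exponential map by analytic curves in a parabolic subgroup. Fix a uniformizer $\varpi$, a minimal parabolic $F$-subgroup $\mathbf P<\mathbf G$ with Lie algebra $\fp$, and a maximal split torus $\mathbf A<\mathbf P$. Put $P:=\mathbf P(F)$.

\subsection{Conjugates of an open subgroup}
Call a cocharacter $\nu$ of $\mathbf A$ \emph{dominant} if it pairs non-negatively with the roots of $\mathbf A$ in $\fp$. In this case $\lim_{s\to0}\nu(s)y\nu(s)^{-1}$ exists for every $y\in P$.

The Cartan decomposition (\cite[\S4.4]{BT}, \cite[V.5.1]{Ren}) gives $G=K_0CK_0$, where $K_0$ is a compact subgroup and $C$ is the centralizer of $\mathbf A$ in $G$. The elements $\nu(\varpi)$ form a cocompact central subgroup of $C$, and every cocharacter is conjugate to a dominant one under the finite relative Weyl group. Hence there is a compact set $\Omega\subset G$ with
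\begin{equation}\label{eq:Cartan}
G=\bigcup_{\nu\text{ dominant}}\Omega\,\nu(\varpi)^{-1}\,\Omega .
\end{equation}
The following consequence is classical; compare \cite{HC81}.

\begin{lemma}\label{lem:par}
For every compact open subgroup $K<G$ there is a neighborhood $Q$ of $1$ in $P$ such that each conjugate of $K$ contains $\omega Q\omega^{-1}$ for some $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Write matrices in a basis of $F^n$ that diagonalizes $\mathbf A$, and let $\|\cdot\|$ denote the largest absolute value of an entry. Conjugation by $\nu(s)$ multiplies each entry by an integer power of $s$. If $\nu$ is dominant and $y\in P$, the existence of the limit above shows that the nonzero entries of $y-1$ are multiplied by non-negative powers. Thus
\begin{equation}\label{eq:contr}
\|\nu(\varpi)\,y\,\nu(\varpi)^{-1}-1\|\le\|y-1\| .
\end{equation}
The subgroup $K':=\bigcap_{\omega\in\Omega}\omega K\omega^{-1}$ is open, since $\Omega$ meets only finitely many cosets $\omega K$. Choose $\delta>0$ such that $K'$ contains all $u\in G$ with $\|u-1\|<\delta$, and put $Q:=\{y\in P\mid\|y-1\|<\delta\}$.

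Let $g\in G$, and write $g=\omega\,\nu(\varpi)^{-1}\omega'$ according to \eqref{eq:Cartan}. By \eqref{eq:contr} we have $\nu(\varpi)Q\nu(\varpi)^{-1}\subset K'\subset\omega'K\omega'^{-1}$. Hence $\omega Q\omega^{-1}\subset gKg^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:charp}}
The weights of $\mathbf A$ in $\fp^\perp=(\fg/\fp)^*$ are positive roots, so a strictly dominant cocharacter contracts $\fp^\perp$ to $0$. Invariant polynomials are therefore constant on $\Ad^*(G)\fp^\perp$. This gives the second inclusion of the theorem.

For the first inclusion, let $Y\notin\Ad^*(G)\fp^\perp$. The proof in \S\ref{subsec:Ded} used the assumptions on $F$ and $Y$ only through Lemma \ref{lem:small}. So it suffices to establish the conclusion of that lemma for this $Y$ and any compact open subgroup $K$.

For each $\omega\in\Omega$ the functional $Y$ is nonzero on $\omega\fp\omega^{-1}$, so some $Z\in\fp$ satisfies
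\begin{equation}\label{eq:nontriv}
\psi(\langle Y,\omega Z\omega^{-1}\rangle)\ne1 .
\end{equation}
For fixed $Z$ this condition is open in $\omega$. By compactness, there is a finite set $S\subset\fp$ such that every $\omega\in\Omega$ satisfies \eqref{eq:nontriv} with some $Z\in S$. Let $D\subset M$ be a lattice on which $\psi(\langle Y,\cdot\rangle)$ is trivial, and define the compact set
\[
B:=\{\omega Z\omega^{-1}\mid\omega\in\Omega,\ Z\in S\}+D .
\]

Since $\mathbf P$ is smooth, for each $Z\in S$ there is an analytic curve $\gamma_Z(t)=1+tZ+O(t^2)$ in $P$, defined for small $t$. Take $Q$ from Lemma \ref{lem:par}. Since $S$ is finite and $\Omega$ is compact, there is $\eps>0$ such that
\[
\gamma_Z(t)\in Q\quad\text{and}\quad\omega\gamma_Z(t)\omega^{-1}\in1+t(\omega Z\omega^{-1}+D)
\]
for all $Z\in S$, $\omega\in\Omega$ and $0<|t|<\eps$.

A given conjugate of $K$ contains $\omega Q\omega^{-1}$ for some $\omega\in\Omega$. Choose $Z\in S$ satisfying \eqref{eq:nontriv} for this $\omega$. Then $h:=\omega\gamma_Z(t)\omega^{-1}$ lies in that conjugate, and $h=1+tX$ with $X\in B$ and $\psi(\langle Y,X\rangle)\ne1$.\qed

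\end{document}
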